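\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

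\begin{document}

\title{Sextic Covers and Kodaira Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanev proved that the Hurwitz spaces of covers of degree at most five of a curve of positive genus, with fixed determinant and many branch points, are unirational. We show that this fails in degree six, over every such curve. The Hurwitz space of simply branched sextic covers with full monodromy and sufficiently many branch points is of general type if the base has genus at least four. The same holds in genus two and three when the number of branch points is divisible by six. Under that divisibility condition, the fixed-determinant spaces over an elliptic curve carry nonzero holomorphic top forms. The proof identifies the canonical bundle, integrally and up to an explicit twist, with the inverse square of the determinant of cohomology of the bundle of quadrics. We then show that the resulting form is square integrable, so that no analysis of singularities is needed.
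\end{abstract}
\maketitle

\section*{Introduction}

Branched covers of small degree are described by linear algebra. By the structure theorems of Miranda, Casnati and Ekedahl \cite{Mir, CE, Cas}, a Gorenstein cover of degree $3$, $4$ or $5$ is determined by one or two vector bundles on the base, together with a section of an associated bundle. In particular the Hurwitz spaces of covers of $\PP^1$ of degree at most five are unirational. Gei\ss\ \cite{Gei} proved unirationality for sextic covers of $\PP^1$ in a range of genera up to $45$. See \cite[Section 1]{ST} for a survey.

The structure theorems also apply over a smooth projective complex curve $B$ of genus $h\geq 1$. Let $\Hur_{d,m}(B)$ be the space of covers $p\colon C\to B$ of degree $d$, simply branched at $m$ points, with monodromy group $S_d$. A cover has a Tschirnhausen bundle $E=(p_*\cO_C/\cO_B)^\vee$, and so there is a morphism
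\[
\det\colon \Hur_{d,m}(B)\to \Pic^{m/2}(B),\qquad p\mapsto \det E .
\]
Kanev \cite{Kan} proved that for $d=3,4,5$ and $m$ sufficiently large, the fibers of this morphism are unirational. The Hurwitz spaces are then uniruled, whatever the genus of $B$. The question of this paper is what happens in the next degree: are the spaces of sextic covers of $B$ with fixed determinant unirational, or at least uniruled? To our knowledge this was open for large $m$ over every curve of positive genus.

A natural source of effective divisors is the \emph{bundle of quadrics} $Q$ of a cover, which has rank $9$ in degree six. Over $\PP^1$, Bujokas and Patel \cite{BP} showed that $Q$ is generically balanced in large genus. Deopurkar and Patel \cite{DP} computed the rational class of the divisor where it jumps, on a partial compactification. Their divisor is the closest antecedent of the one used here. Such a computation does not by itself produce pluricanonical forms, because the compactified Hurwitz space is singular where many branch points collide. We get around this by constructing an honest canonical form, which extends to a resolution as soon as it is square integrable.

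In Section \ref{s:prelim} we recall Hurwitz spaces, the bundle of quadrics, determinants of cohomology and admissible covers. We write $\Hur=\Hur_{6,m}(B)$, where $m\geq 12$ is even, and we put
\[
\eps=3\lceil m/6\rceil-m/2 .
\]
Thus $\eps=0,1,2$ according as $m\equiv 0,4,2 \pmod 6$.

In Section \ref{s:form} we work on an \'etale cover $X$ of a normal projective model of $\Hur$. It is finite over an \'etale cover $S$ of $\Sym^mB$, and $B\times S$ carries a line bundle $\cM$. The universal cover is defined over a smooth open set $U\subseteq X$ whose complement has codimension at least two. Write $\lambda$ for the determinant of cohomology along $B$. The first step is an identity with no denominators, which is special to degree six.

\begin{introtheorem}[See Theorem \ref{t:canonical}]
There is a line bundle $G$ on $S$ such that
\[
K_U\cong \lambda(Q^\vee\otimes\cM)^{-2}\otimes G .
\]
\end{introtheorem}

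An invariant quadratic form on $Q^\vee$ gives a section $\vartheta$ of $\lambda(Q^\vee\otimes \cM)^{-2}$, and hence a top form on $U$ with coefficients in $G^{-1}$. We compute its order along the whole boundary of the space of admissible covers. Let $x$ be the ample class on $\Sym^mB$ of the divisors containing a given point.

\begin{introtheorem}[See Theorem \ref{t:extension}]
Suppose $\vartheta\neq0$. Then $G$ is numerically equivalent to $(h-1-\eps)x$, and $\vartheta$ extends to a section of $K_{\widetilde X}\otimes G^{-1}$ on any resolution $\widetilde X$ of $X$.
\end{introtheorem}

In Section \ref{s:applications} we prove that $\vartheta\ne0$ for suitable choices, provided that $m$ is \emph{good} in the sense of Definition \ref{d:good}. By \cite{BP}, every positive multiple of $12$ is good, and so is every sufficiently large even integer. The bound does not depend on $B$.

\begin{introtheorem}[See Theorem \ref{t:gt}]
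Let $m$ be good and $h\geq \eps+2$. Then $\Hur_{6,m}(B)$ and the general fibers of $\det$ are of general type. In particular, this holds for all sufficiently large even $m$ if $h\geq4$, and for all good $m$ divisible by $6$ if $h\geq 2$.
\end{introtheorem}

\begin{introtheorem}[See Theorem \ref{t:border}]
Let $m$ be good and $h=\eps+1$. Then $\Hur_{6,m}(B)$ is not uniruled, and each component of a general fiber of $\det$ has a smooth projective model with a nonzero holomorphic top form. If $h=1$, this holds for every fiber.
\end{introtheorem}

Consequently, for every curve $B$ of positive genus and every positive multiple $m$ of $12$, the general fixed-determinant space of sextic covers is not uniruled. So the bound $d\le 5$ in Kanev's theorem cannot be improved for any $B$. We do not settle the three remaining cases for large $m$, namely $h=1$ with $m\equiv2,4\pmod 6$, and $h=2$ with $m\equiv 2\pmod 6$.

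\section{Preliminaries}
\label{s:prelim}

\subsection{Hurwitz spaces}

We work over $\CC$. Throughout, $B$ is a smooth projective curve of genus $h\geq1$, the point $o\in B$ is fixed, and $m\geq12$ is even. A cover with monodromy group $S_6$ has no automorphisms. Hence $\Hur$ is a fine moduli space, finite and \'etale over the locus of reduced divisors in $\Sym^mB$. It is irreducible because $m\geq 2\cdot 6$ \cite{GHS}.

The branch divisor of a cover is cut out by a section of $(\det E)^2$, so $\deg E=m/2$. We write $\omega_p=\omega_C\otimes p^*K_B^{-1}$. Then $p_*\omega_p=(p_*\cO_C)^\vee=\cO_B\oplus E$.

\subsection{The bundle of quadrics}

For a finite flat Gorenstein cover of degree six, multiplication gives an exact sequence of vector bundles
\begin{equation}\label{e:Q}
0\to Q\to \Sym^2E\to p_*\omega_p^2\to0,
\end{equation}
compatibly with base change \cite[Theorem 2.1]{CE}. The bundle $Q$ has rank $9$.

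For a line bundle $L$ on $C$ we have $\det p_*L=\operatorname{Nm}(L)\otimes(\det E)^{-1}$. It follows that $\operatorname{Nm}(\omega_p)=(\det E)^2$ and $\det p_*\omega_p^2=(\det E)^3$. Since $\det \Sym^2E=(\det E)^6$, we get $\det Q=(\det E)^3$.

Let $R\subset\CC^6$ be the standard representation of $S_6$. Let $W$ be the kernel of the coordinatewise product $\Sym^2R\to\CC^6$, which is surjective. The representation $\Sym^2R$ is isomorphic to the permutation representation on the $15$ unordered pairs, so
\begin{equation}\label{e:W}
W\oplus\CC[\text{points}]\cong\CC[\text{pairs}].
\end{equation}
The $(-1)$-eigenspace of a transposition on $W$ has dimension $3$. The representation $W$ is defined over $\RR$, and we fix an invariant symmetric bilinear form $q$ on $W$ which is positive definite on $W_\RR$.

For an $S_6$-cover $\widetilde p\colon \widetilde C\to P$, possibly disconnected, put
\[
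F=(W\otimes\widetilde p_*\cO_{\widetilde C})^{S_6}.
\]
The form $q$ induces a pairing $F\otimes F\to\cO_P$. Over $\PP^1$, the next lemma is a case of the results of Castryck, Vermeulen and Zhao \cite{CVZ}.

\begin{lemma}\label{l:QF}
For a simply branched sextic cover, or a family of them, the sheaf $F$ of the associated $S_6$-cover is isomorphic to $Q^\vee$.
\end{lemma}

\begin{proof}
Away from the branch points, $E$ and $Q$ are the flat bundles attached to $R$ and $W$. Near a branch point let $z=t^2$ be a coordinate on the base, and let $v\in R$ be the root of the local monodromy.

The bundle $E$ is generated by the vectors of $R$ fixed by the monodromy, together with $v/t$. So the coefficient of $t^{-2}$ in a local section of $\Sym^2E$ is a multiple of $v^2$. As $v^2\notin W$, this coefficient vanishes for sections of $Q$. Thus $Q$ is contained in the sheaf of equivariant $W$-valued functions with at most a simple pole in $t$, and $q$ identifies that sheaf with $F^\vee$. Both bundles have degree $3m/2$, so they coincide. The inclusion is defined in families and is an isomorphism on every fiber.
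\end{proof}

A bundle on $\PP^1$ is \emph{balanced} if the degrees of its line bundle summands differ by at most one.

\begin{definition}\label{d:good}
An even integer $m\geq12$ is \emph{good} if $Q$ is balanced for a general connected sextic cover of $\PP^1$ simply branched at $m$ points.
\end{definition}

Such a cover has genus $g=m/2-5$. Bujokas and Patel proved that the bundle of quadrics of a general cover of $\PP^1$ of degree $d$ and genus $g$ is balanced if $g$ is sufficiently large in terms of $d$, and also if $d$ divides $g-1$ \cite{BP}; see also \cite[Section 3]{DP}. For $d=6$ this says the following.

\begin{theorem}[Bujokas--Patel]\label{t:BP}
All positive multiples of $12$, and all sufficiently large even integers, are good.
\end{theorem}

\subsection{Determinants of cohomology}
\label{ss:det}

Let $\pi\colon P\to T$ be a flat projective family of curves, and let $V$ be a coherent sheaf on $P$, flat over $T$. We write $\lambda(V)=\det R\pi_*V$. We often use additive notation in Picard groups.

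\begin{lemma}\label{l:c2}
If $T$ is smooth and quasi-projective and $V$ is a vector bundle on $B\times T$, then
\[
\lambda(V)=\lambda(\det V)-\pi_*c_2(V)\qquad\text{in }\Pic T .
\]
\end{lemma}

\begin{proof}
The class $[V]-[\det V]-(\operatorname{rk}V-1)[\cO]$ has rank zero and trivial determinant. It therefore lies in the second step of the codimension filtration of $K_0(B\times T)$, and its image in $\operatorname{gr}^2K_0=\operatorname{CH}^2$ is $-c_2(V)$. Push forward to $\operatorname{gr}^1K_0(T)=\Pic T$, and use that $\lambda(\cO)$ is trivial.
\end{proof}

We will use the following construction. Suppose that $T$ is smooth and irreducible, that $R^1\pi_*V$ is a torsion sheaf, and that $\pi_*V$ has a symmetric bilinear form with values in $\cO_T$. The \emph{discriminant} of the form is a rational section of $\lambda(V)^{-2}$. It is regular, because at each point of codimension one $\lambda(V)$ is a submodule of $\det\pi_*V$, of colength equal to the length of $R^1\pi_*V$. When $\pi_*V=0$, the discriminant is the square of the usual theta section.

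\subsection{Admissible covers}
\label{ss:adm}

Let $B[m]$ be the Fulton--MacPherson compactification of the space of $m$ distinct ordered points on $B$ \cite{FM}. It is smooth. Its boundary $\delta=\sum\delta_I$ has normal crossings and is indexed by the subsets $I\subseteq\{1,\dots,m\}$ with $|I|\geq2$.

There is a universal stable curve $\pi\colon P\to B[m]$, with disjoint sections $\sigma_i$, and a contraction $c\colon P\to B\times B[m]$. Let $D_I\subset P$ be the divisor swept out by the rational tail over the general point of $\delta_I$. Put $K=c_1(\omega_\pi)$, $\Sigma=\sum\sigma_i$ and $\psi=\pi_*(K\Sigma)=-\pi_*\Sigma^2$. Let $\cB\subset B\times\Sym^mB$ be the universal divisor. We omit pullbacks from $B$ and from $\Sym^m B$ in the notation, and write $\equiv$ for numerical equivalence. The standard formulas are
\begin{equation}\label{e:FM}
\begin{gathered}
K=K_B+\sum D_I,\qquad \Sigma=c^*\cB-\sum|I|D_I,\\
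\pi_*D_I^2=-\delta_I,\qquad \pi_*(D_ID_J)=0\ \ (I\neq J),\qquad \pi_*K^2=-\delta,\\
\psi\equiv(2h-2)x+\sum|I|\delta_I,\qquad K_{B[m]}+\delta\equiv(2h-2)x+\sum(|I|-1)\delta_I .
\end{gathered}
\end{equation}

The admissible $S_6$-covers of the fibers of $\pi$, with transpositions as monodromy at the $\sigma_i$, form a proper Deligne--Mumford stack over $B[m]$ \cite{HM, ACV}. Let $Y$ be a smooth projective variety carrying a family of such covers, whose general member is smooth and connected. We keep the notation above for pullbacks to $Y$. The pullback of $\delta_I$ is a sum of disjoint Cartier divisors $\delta_{I,\gamma}$, where $\gamma$ is the conjugacy class of the monodromy at the corresponding node.

If $\gamma$ has eigenvalues $e^{2\pi i\alpha_k}$ on $W$, with $0\leq\alpha_k<1$, put
\[
\beta(\gamma)=\frac12\sum_{k=1}^9\alpha_k(1-\alpha_k)\leq\frac98 .
\]
A cycle of length $e$ in a permutation representation contributes $(e-1/e)/12$ to the analogous sum. By \eqref{e:W}, a transposition has $\beta=3/8$, and the even classes have the following values:
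\begin{equation}\label{e:beta}
\begin{array}{c|cccccc}
\gamma&1&(2,2)&(3)&(3,3)&(4,2)&(5)\\ \hline
\beta(\gamma)&0&1/2&2/3&2/3&5/8&4/5
\end{array}
\end{equation}

The next lemma is a twisted form of the known formula for the Hodge class on Hurwitz spaces \cite{KKZ, GK}.

\begin{lemma}\label{l:grr}
For a line bundle $L$ on $P$, the following holds in $\Pic(Y)\otimes\QQ$:
\[
\lambda(F\otimes L)=\frac38\psi-\sum_{I,\gamma}\beta(\gamma)\delta_{I,\gamma}+\frac92\pi_*\big(L(L-K)\big)-\frac32\pi_*(L\Sigma).
\]
\end{lemma}

\begin{proof}
Let $f\colon C\to P$ be the cover of degree $d=6$ or $d=15$ attached to the action on points or on pairs. Mark the preimages of the $\sigma_i$, after a finite base change if necessary.

We apply Mumford's formula $12\lambda(\cO)=\kappa_1-\psi+\delta$ to both $C$ and $P$. The log dualizing sheaf pulls back, so $\kappa_1(C)=d\,\kappa_1(P)$. A marked point or a node of $C$ with ramification index $e$ contributes $1/e$ times the class of its image. Also $\lambda(\cO_P)=0$. Therefore
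\[
12\lambda(\cO_C)=\sum_i\sum_e\Big(e-\frac1e\Big)\psi_i-\sum_{I,\gamma}\sum_e\Big(e-\frac1e\Big)\delta_{I,\gamma},
\]
where $\psi_i=\sigma_i^*K$ and $e$ runs over the cycle lengths of the relevant monodromy.

By Grothendieck--Riemann--Roch,
\[
\lambda(f^*L)-\lambda(\cO_C)=\frac d2\pi_*\big(L(L-K)\big)-\frac k2\pi_*(L\Sigma),
\]
where $k$ is the number of ramification points over $\sigma_i$. Here $k=1$ for $d=6$ and $k=4$ for $d=15$. Subtract the two cases and use \eqref{e:W}.
\end{proof}

\section{A Twisted Canonical Form}
\label{s:form}

\subsection{A normal model}
\label{ss:model}

Put $n=h-1+\lceil m/6\rceil$. If $M$ is a line bundle of degree $n$ on $B$, then $\chi(Q^\vee\otimes M)=3\eps$. Fix a line bundle $\Lambda$ on $B$ of degree $3n-m/2$, to be chosen in Section \ref{ss:nonvanishing}. Define
\begin{align*}
S_0&=\{(D,A)\in\Sym^mB\times\Pic^{m/2}(B):A^2\cong\cO(D)\},\\
S&=\{(D,M)\in\Sym^mB\times\Pic^n(B):M^6\cong\Lambda^2(D)\}.
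\end{align*}
The map $(D,M)\mapsto(D,M^3\otimes\Lambda^{-1})$ from $S$ to $S_0$ is finite and \'etale, and so is $S_0\to\Sym^mB$.

\begin{notation}
Let $X_0$ be the normalization of $S_0$ in $\Hur$, where $\Hur$ maps to $S_0$ by the branch divisor and $\det E$. Let $X$ be a connected component of $X_0\times_{S_0}S$. Let $\cM$ be the Poincar\'e bundle on $B\times S$, normalized to be trivial on $\{o\}\times S$.
\end{notation}

Thus $X$ is a normal projective variety, \'etale over $X_0$. Its general point is a pair $(p,M)$ with $M^3\cong\det E\otimes\Lambda$. By the seesaw principle,
\begin{equation}\label{e:M}
6\cM=2\Lambda+\cB-\pi^*x \qquad \text{on } B\times S,
\end{equation}
where $x=\cB|_{\{o\}\times S}$.

Let $U\subseteq X$ be the open set where the branch divisor has at most one multiple point, and that point is double. Its complement has codimension at least two.

\begin{lemma}\label{l:U}
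The variety $U$ is smooth, and the universal cover extends to a finite flat Gorenstein cover $p\colon C\to B\times U$ which is versal at every point. The fibers of $C\to U$ are stable curves with at most one node.

Suppose that branch points $z_1,z_2$ with monodromies $s,t$ collide, and put $r=z_1-z_2$. Then a local equation on $U$ of the divisor of collision is $r^2$, $r$ or $r^{2/3}$, according as $s$ and $t$ are equal, disjoint, or do not commute.
\end{lemma}

\begin{proof}
In the three cases the cover acquires a node, two simple ramification points in one fiber, or a point of ramification index three. Up to translating $z$, the local versal families are
\[
y^2=z^2-u,\qquad \{y_1^2=z-u\}\sqcup\{y_2^2=z+u\},\qquad y^3-uy=z .
\]
They are flat and Gorenstein, and $u$ is a constant multiple of $r^2$, $r$, $r^{2/3}$ respectively. Every component of a limiting curve covers $B$ and so has positive genus. Hence the limiting curves are stable.

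It remains to see that a limiting cover has no automorphisms. Then its deformation space is a chart of $X_0$, and the local families glue.

An automorphism is a permutation $\gamma$ which centralizes the monodromy group $H$ of the limit. The group $H$ contains $st$ and the other $m-2$ transpositions, and $\langle H,s,t\rangle=S_6$. If $s=t$, then $\gamma$ fixes the node, so it commutes with $s$ and is trivial.

If $s\neq t$, then $H$ is transitive, since $st$ has the same orbits as $\langle s,t\rangle$. Suppose $\gamma\ne1$. Then $\gamma$ generates a group acting freely, and it commutes with a transposition, so it is an involution without fixed points. Its three orbits are the sheets of a triple cover of $B$, which is unramified at the other $m-2$ points. The support of $st$ is stable under $\gamma$, so $s$ and $t$ are disjoint. They cannot be cycles of $\gamma$, as $\gamma$ would then be central. So $st$ exchanges two orbits of $\gamma$. The triple cover now has exactly one ramification point, which is simple. This contradicts the Riemann--Hurwitz formula.
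\end{proof}

\subsection{The canonical bundle}

\begin{theorem}\label{t:canonical}
There is a line bundle $G$ on $S$ such that
\[
K_U=-2\lambda(Q^\vee\otimes\cM)+G\qquad\text{in }\Pic U .
\]
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq\Pic U$ be the image of $\Pic S$. By the seesaw principle, $\det E=3\cM-\Lambda+\pi^*A$ for some $A\in\Pic U$. Since $2\det E=\cB$, equation \eqref{e:M} gives $2A\in\Gamma$. Put $\Gamma'=\Gamma+\ZZ A$, so that $2\Gamma'\subseteq\Gamma$.

Let $\omega$ and $\Omega$ be the relative dualizing sheaf and the sheaf of relative differentials of $C\to U$. Let $\eta=\lambda(\omega)$, and let $\Delta$ be the divisor of nodal curves. Mumford's isomorphism gives the integral identities
\begin{equation}\label{e:mumford}
\lambda(\omega^2)=13\eta-\Delta,\qquad\lambda(\Omega\otimes\omega)=13\eta-2\Delta ;
\end{equation}
see \cite[Theorem 5.10]{Mum} and \cite[Section 2]{HM}.

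By Lemma \ref{l:U}, the deformation theory of maps and Serre duality, the cotangent bundle of $U$ is $\pi_*\big((\Omega/p^*K_B)\otimes\omega\big)$. Hence
\[
K_U=\lambda(\Omega\otimes\omega)-\lambda(p^*K_B\otimes\omega).
\]
Twisting a bundle $V$ on $B\times U$ by a point $y\in B$ changes $\lambda(V)$ by $\det V|_{\{y\}\times U}$. For $V=p_*\omega$, or any twist of it by a divisor on $B$, this class equals $A$ modulo $\Gamma$. As $\deg K_B$ is even, $\lambda(p^*K_B\otimes\omega)=\eta$ modulo $\Gamma$. Therefore
\begin{equation}\label{e:KU}
K_U=12\eta-2\Delta\pmod\Gamma .
\end{equation}

We now compute modulo $\Gamma'$. Call a line bundle on $B\times U$ \emph{elementary} if it lies in the group generated by $\cM$, $\pi^*A$ and $\Pic B$. If $L$ and $L'$ are elementary, then $\lambda(L)$ and $\pi_*(LL')$ lie in $\Gamma'$. By Lemma \ref{l:c2}, a bundle $V$ with elementary determinant has $\lambda(V)=-\pi_*c_2(V)$ modulo $\Gamma'$. Modulo $\Gamma'$ this class is unchanged when $V$ is dualized or twisted by an elementary line bundle.

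All the bundles in \eqref{e:Q} have elementary determinant. We get, modulo $\Gamma'$,
\[
\lambda(E)=\lambda(p_*\omega_p)=\eta,\qquad\lambda(p_*\omega_p^2)=\lambda(\omega^2)=13\eta-\Delta .
\]
Since $E$ has rank five, $c_2(\Sym^2E)=7c_2(E)+14c_1(E)^2$, and so $\lambda(\Sym^2E)=7\eta$. It follows that
\[
\lambda(Q^\vee\otimes\cM)=\lambda(Q)=\Delta-6\eta\pmod{\Gamma'} .
\]
Multiply by $-2$ and compare with \eqref{e:KU}.
\end{proof}

\begin{remark}
In degree $d$ the same calculation gives $-2\lambda(Q)=(24-2d)\eta-2\Delta$. This agrees with \eqref{e:KU} precisely when $d=6$.
\end{remark}

By Lemma \ref{l:QF}, the form $q$ gives a pairing $Q^\vee\otimes Q^\vee\to\cO$. It is defined over the simply branched locus, and also away from the branch divisor, so it extends to all of $B\times U$. Multiplying sections and evaluating at $o$, where $\cM$ is trivialized, we obtain a symmetric bilinear form on $\pi_*(Q^\vee\otimes\cM)$.

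\begin{definition}\label{d:theta}
If $H^1(B,Q^\vee\otimes M)=0$ at the general point of $X$, let
\[
\vartheta\in H^0\big(U,\lambda(Q^\vee\otimes\cM)^{-2}\big)=H^0(U,K_U\otimes G^{-1})
\]
be the discriminant of this form, as in Section \ref{ss:det}. Otherwise put $\vartheta=0$.
\end{definition}

\subsection{Divisor classes on admissible covers}
\label{ss:classes}

Choose a smooth projective variety $Y$ as in Section \ref{ss:adm}, with a compatible surjective and generically finite morphism $\mu\colon Y\to X$. Write $\nu\colon Y\to B[m]$ for the map to the Fulton--MacPherson space.

For $j\geq2$, choose an integer $k_j\leq0$ so that
\[
a_j=k_j-\frac12+\frac j6
\]
has the least possible absolute value. Thus $k_2=0$, the numbers $|a_2|,\dots,|a_6|$ are $\frac16,0,\frac16,\frac13,\frac12$, and $|a_j|\leq\frac12$ for all $j$. On $P$ put
\[
L=c^*\cM+\sum_Ik_{|I|}D_I .
\]
Finally, define
\[
w(j,\gamma)=\frac j2+\frac54-9a_j^2-2\beta(\gamma).
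\]

\begin{proposition}\label{p:class}
On $Y$ we have
\[
\nu^*(K_{B[m]}+\delta)+2\lambda(F\otimes L)\equiv(h-1-\eps)x+\sum_{I,\gamma}w(|I|,\gamma)\,\delta_{I,\gamma}.
\]
\end{proposition}

\begin{proof}
Let $N=L-K/2-\Sigma/6$. Expanding $N^2$ gives
\[
\frac92L(L-K)-\frac32L\Sigma=\frac92N^2-\frac98K^2-\frac34K\Sigma-\frac18\Sigma^2 .
\]
By Lemma \ref{l:grr} and \eqref{e:FM}, therefore,
\[
\lambda(F\otimes L)=\frac92\pi_*N^2-\frac14\psi+\sum_{I,\gamma}\Big(\frac98-\beta(\gamma)\Big)\delta_{I,\gamma}.
\]
By \eqref{e:FM} and \eqref{e:M},
\[
N=\Big(\frac\Lambda3-\frac{K_B}2\Big)-\frac16\pi^*x+\sum_Ia_{|I|}D_I .
\]
The first term is pulled back from $B$, where it has degree $\eps/3$. Hence
\[
\pi_*N^2\equiv-\frac\eps9x-\sum_Ia_{|I|}^2\delta_I .
\]
Now substitute the formulas for $\psi$ and $K_{B[m]}+\delta$ from \eqref{e:FM}. The coefficient of $x$ is $(2h-2)-\eps-(h-1)$. With $j=|I|$, the coefficient of $\delta_{I,\gamma}$ is $(j-1)-9a_j^2-j/2+9/4-2\beta(\gamma)$.
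\end{proof}

\begin{lemma}\label{l:positive}
If $\gamma$ is a product of $j\geq2$ transpositions, then $w(j,\gamma)>0$. For $j=2$, the value is $2$, $1$ or $2/3$ according as the two transpositions are equal, disjoint, or do not commute.
\end{lemma}

\begin{proof}
We have $w(2,\gamma)=2-2\beta(\gamma)$ and $w(6,\gamma)=2-2\beta(\gamma)$. In both cases $\gamma$ is even, and the assertions follow from \eqref{e:beta}. For the other values of $j$ we use only $\beta\leq9/8$. It gives the lower bounds $1/2$, $3/4$, $1/2$ for $j=3,4,5$, and the lower bound $j/2-13/4>0$ for $j\geq7$.
\end{proof}

The three values for $j=2$ are the exponents of Lemma \ref{l:U}. We also need to compare the two determinant bundles along these divisors.

\begin{lemma}\label{l:compare}
Let $\mathcal R$ be the local ring of $Y$ at a prime divisor which dominates a divisor of $X$. Over $\mathcal R$, the complex $Rc_*(F\otimes L)$ is the pullback of $Q^\vee\otimes\cM$.
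\end{lemma}

\begin{proof}
The map $\Spec\mathcal R\to X$ factors through $U$. If the branch points remain distinct, apply Lemma \ref{l:QF}. Otherwise $c$ contracts a single rational tail with two marked points, and $L=c^*\cM$ because $k_2=0$.

The components of the $S_6$-cover over the tail are Galois covers of $\PP^1$ with branching type $(2,2)$, $(2,2,2)$ or $(2,2,3)$. They are disjoint smooth rational curves. Hence $R^1c_*F=0$. The sheaf $c_*F$ is a direct summand of a sum of copies of the structure sheaf of a normal surface, finite over the regular surface $B\times\Spec\mathcal R$. It is therefore locally free. It agrees with the pullback of $Q^\vee$ away from one closed point, and so everywhere.
\end{proof}

\subsection{Extension to a resolution}

\begin{theorem}\label{t:extension}
Suppose $\vartheta\neq0$. Then the pullback of $G$ to $X$ is numerically equivalent to $(h-1-\eps)x$. For any resolution $\widetilde X\to X$, the section $\vartheta$ extends to a global section of $K_{\widetilde X}\otimes G^{-1}$.
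\end{theorem}

\begin{proof}
Since $k_j\leq0$, we have $L^2\subseteq c^*\cM^2$. So the product under $q$ of two sections of $F\otimes L$ descends to a section of $\cM^2$ on $B\times Y$, which can be evaluated at $o$. This gives a symmetric form on $\pi_*(F\otimes L)$. Its discriminant $\vartheta_Y$ is a regular section of $\lambda(F\otimes L)^{-2}$, and it agrees with the pullback of $\vartheta$ away from the boundary.

Now regard $\vartheta$ as a top form with coefficients in $G^{-1}$. Its pullback to $Y$ is a rational section of $\nu^*(K_{B[m]}+\delta)\otimes G^{-1}$. Let $Z$ be the divisor of that section, and put
\[
Z_0=Z-\divi\vartheta_Y-\sum_{I,\gamma}w(|I|,\gamma)\,\delta_{I,\gamma}.
\]
We claim that $Z_0=0$.

Away from the boundary, $X$ and $B[m]$ are both \'etale over $\Sym^mB$. So $Z_0$ is supported on the boundary of $Y$. Consider a boundary component which dominates a divisor of $X$. It lies over the general point of some $\delta_I$ with $|I|=2$, where $r=z_1-z_2$ is a local equation of $\delta_I$. By Lemmas \ref{l:U} and \ref{l:positive}, a local generator of $K_U$ is a unit times
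\[
r^{w(2,\gamma)}\,\frac{dr}{r}\wedge d(z_1+z_2)\wedge dz_3\wedge\dots\wedge dz_m .
\]
By Lemma \ref{l:compare}, the pullback of $\vartheta$ as a section of $\lambda(Q^\vee\otimes\cM)^{-2}$ vanishes along this component to the same order as $\vartheta_Y$. Hence the component does not occur in $Z_0$. In other words, $Z_0$ is exceptional for $\mu$.

On the other hand, Proposition \ref{p:class} gives
\[
Z_0\equiv\mu^*\big((h-1-\eps)x-G\big),
\]
so $Z_0$ has degree zero on every curve contracted by $\mu$. Apply the negativity lemma \cite[Lemma 3.39]{KM} to $Z_0$ and $-Z_0$, for the birational part of the Stein factorization of $\mu$. We obtain $Z_0=0$. This proves the claim, and with it the assertion about $G$.

By Lemma \ref{l:positive}, there is now a rational number $w_0>0$ with $Z\geq w_0\,\nu^*\delta$. Take local coordinates $r_1,\dots,r_m$ on $B[m]$ in which $\delta$ is given by $r_1\cdots r_l=0$, and trivialize $G$ locally. The pullback of $\vartheta$ then has the form
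\[
\varphi\cdot\nu^*\Big(\frac{dr_1\wedge\dots\wedge dr_m}{r_1\cdots r_l}\Big),\qquad|\varphi|\leq \text{const}\cdot|r_1\cdots r_l|^{w_0}.
\]
Since $\nu$ is generically finite, this form is locally square integrable. So $\vartheta$ has finite $L^2$-norm on $U$ with respect to a smooth Hermitian metric on $G$. A rational section of $K_{\widetilde X}\otimes G^{-1}$ with finite $L^2$-norm has no poles.
\end{proof}

\section{Applications}
\label{s:applications}

\subsection{Nonvanishing of the discriminant}
\label{ss:nonvanishing}

We find a point where $\vartheta\neq0$ by moving all the branch points onto a rational tail. Put $\ell=\lceil m/6\rceil-1$.

\begin{lemma}\label{l:tail}
Let $m$ be good. There is a connected sextic cover of $\PP^1$, simply branched at $m$ points and unramified at $\infty$, such that
\[
F(\ell)\cong\cO^{3\eps}\oplus\cO(-1)^{9-3\eps},
\]
and such that $q$ is nondegenerate on the image $W'\subseteq W$ of the map $H^0(F(\ell))\to F(\ell)|_\infty\cong W$.
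\end{lemma}

\begin{proof}
We have $\chi(F(\ell))=3\eps$. So the stated splitting holds whenever $F=Q^\vee$ is balanced, which is the case on a Zariski dense open subset of the Hurwitz space of $\PP^1$.

Take a connected simple sextic cover of a closed disk with $m/2$ interior branch points, and double it along the boundary. This gives a cover of $\PP^1$ defined over $\RR$, all of whose points over $\infty$ are real. The nearby real covers have the same property. They are Zariski dense, because the Hurwitz space is smooth and irreducible. So one of them has $F$ balanced.

For this cover $F$ is defined over $\RR$, and the real structure on $F|_\infty$ is $W_\RR$. Hence $W'$ is the complexification of a subspace of $W_\RR$, on which $q$ is positive definite.
\end{proof}

\begin{proposition}\label{p:nonzero}
If $m$ is good, then $\Lambda$ and $X$ can be chosen so that $\vartheta\neq0$.
\end{proposition}

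\begin{proof}
Choose a point $y\neq o$ of $B$. Let $P\to T$ be the blow-up of $B\times T$ at $(y,0)$, where $T$ is a small disk. Its special fiber is $B\cup D$ with $D\cong\PP^1$, and we place $\infty\in D$ at the node.

Take the trivial $S_6$-cover of $B$ and the Galois closure of the cover of $D$ in Lemma \ref{l:tail}, and glue them over the node. Extend the branch points to sections of $P\to T$. The cover then extends over $T$. Its general member has monodromy group $S_6$, and so defines a point $p\in\Hur$.

Choose $M\in\Pic^n(B)$ so that $M'=M(-\ell y)$ is a general line bundle of degree $n-\ell=h$. Then $H^1(M')=0$, and $H^0(M')$ is spanned by a section $s$ which vanishes at neither $y$ nor $o$. The line bundle $L'=M\otimes\cO(-\ell D)$ on $P$ restricts to $M'$ on $B$ and to $\cO(\ell)$ on $D$.

On the special fiber, $F\otimes L'$ is obtained by gluing $W\otimes M'$ on $B$ to $F(\ell)$ on $D$. Neither piece has first cohomology, and the sections of the first piece surject onto the fiber at the node. Hence
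\[
H^1(F\otimes L')=0,\qquad H^0(F\otimes L')\cong W'\otimes s .
\]
The form given by evaluation at $o$ is $s(o)^2\,q|_{W'}$, which is nondegenerate. Both conditions persist on nearby fibers. So for such a fiber $H^1(B,F\otimes M)=0$, and the form on $H^0(B,F\otimes M)$ is nondegenerate.

Fix such a fiber $p$, put $\Lambda=M^3\otimes(\det E)^{-1}$, and let $X$ be the component containing $(p,M)$. By Lemma \ref{l:QF}, the section $\vartheta$ does not vanish at this point.
\end{proof}

\subsection{The Kodaira dimension}

Let $m$ be good, and choose $\Lambda$ and $X$ as in Proposition \ref{p:nonzero}. Let $\widetilde X_0$ be a resolution of $X_0$, and put $\widetilde X=X\times_{X_0}\widetilde X_0$. Then $\widetilde X_0$ is a smooth projective model of $\Hur$, and $\widetilde X\to\widetilde X_0$ is finite and \'etale. By Theorem \ref{t:extension},
\begin{equation}\label{e:final}
K_{\widetilde X}\sim G+\Theta,\qquad\Theta\geq0,\qquad G\equiv(h-1-\eps)x .
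\end{equation}

\begin{theorem}\label{t:gt}
If $m$ is good and $h\geq\eps+2$, then $\Hur_{6,m}(B)$ is of general type. So is every component of a general fiber of $\det$.
\end{theorem}

\begin{proof}
The class $x$ is ample on $\Sym^mB$, and $\widetilde X\to\Sym^mB$ is generically finite. So \eqref{e:final} expresses $K_{\widetilde X}$ as the sum of a big divisor and an effective divisor. Since $K_{\widetilde X}$ is the pullback of $K_{\widetilde X_0}$, the latter is big as well.

The restriction of a big divisor to a component of a general fiber of $\widetilde X_0\to\Pic^{m/2}(B)$ is big. For $K_{\widetilde X_0}$, this restriction is the canonical divisor of the component.
\end{proof}

\begin{theorem}\label{t:border}
If $m$ is good and $h=\eps+1$, then $\Hur_{6,m}(B)$ is not uniruled. Every component of a general fiber of $\det$ has a smooth projective model with a nonzero holomorphic top form. If $h=1$, this is true for every fiber of $\det$.
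\end{theorem}

\begin{proof}
Now $G$ is numerically trivial on $\widetilde X$. By \eqref{e:final}, $K_{\widetilde X}$ is pseudo-effective. Hence so is $K_{\widetilde X_0}$, and $\widetilde X_0$ is not uniruled.

Let $\Phi$ be a component of a general fiber of $\widetilde X\to\Pic^n(B)$. It is smooth, and it is not contained in $\Theta$. It is generically finite over a fiber of $S\to\Pic^n(B)$, which is a complete linear system and so a projective space. The restriction of $G$ to that projective space has degree zero, and is therefore trivial. So $K_\Phi\sim\Theta|_\Phi$ is effective.

The variety $\Phi$ maps isomorphically onto a component of a general fiber of $\widetilde X_0\to\Pic^{m/2}(B)$. Every such component arises in this way, because $\widetilde X\to\widetilde X_0$ is surjective.

Finally, if $h=1$, the translations of $B$ act on $\Hur$ and act transitively on $\Pic^{m/2}(B)$. All the fibers of $\det$ are then isomorphic.
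\end{proof}

\end{document}
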